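\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A short proof of Tsukioka's theorem on Fano 4-folds
with a (3,1)-type contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that blowing up a smooth curve $C$ in a smooth projective 4-fold
$Y$ gives a Fano manifold, and that the exceptional divisor is positive on
an extremal ray of (3,1)-type whose locus is smooth. Tsukioka proved that
$Y$ is then $\PP^{4}$ and $C$ is an elliptic quartic. We deduce this from
the Hurwitz formula and a divisibility of intersection numbers, without
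classifying Fano 3-folds or extremal contractions. We also observe that,
together with a theorem of Takagi, the same argument removes the smoothness
assumption on the locus.
\end{abstract}

\section{Introduction}

Most Fano 3-folds in the list of Mori and Mukai \cite{MM} are blow-ups of
smooth 3-folds. In higher dimensions, Bonavero, Campana and Wi\'sniewski
\cite{BCW} determined when the blow-up of a point is Fano. For the blow-up
$X$ of a curve, one studies an extremal contraction $\varphi$ of $X$ whose
ray is positive on the exceptional divisor. Tsukioka treated del Pezzo
surface fibrations in \cite{T1}. In \cite{T2} he treated 4-folds for which
$\varphi$ is of $(3,1)$-type, that is, birational and sending a divisor onto
a curve. His result is the following:

\begin{theo}[\cite{T2} Theorem 1]\label{main}
Let $C$ be a smooth curve in a smooth complex projective 4-fold $Y$, and let
$\pi:X\to Y$ be its blow-up, with exceptional divisor $E$. Suppose that $X$
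is Fano, and let $\varphi:X\to Z$ be an elementary extremal contraction of
$(3,1)$-type for which $E$ is $\varphi$-ample. If the exceptional divisor $F$
of $\varphi$ is smooth, then $Y\simeq\PP^{4}$ and $C$ is a complete
intersection of type $(1,2,2)$.
\end{theo}

The proof in \cite{T2}, the only one known to us, begins with a
bend-and-break argument on the Hilbert scheme, which shows that $F$ cuts out
lines on the fibers of $E\to C$. Takagi's classification of $(3,1)$-type
contractions \cite{Tk} and the Mori--Mukai list then leave three candidates
for $F$. Finally, Ando's structure theorem is used to show $\rho(Y)=1$, and
two of the candidates are discarded. The equality $\rho(Y)=1$ is also a case
of a later theorem of Casagrande (\cite{Ca} Theorem 4.2), proved by running a
Mori program.

In this note we prove Theorem \ref{main} without any of these results and
without listing candidates. We keep two intermediate statements of \cite{T2}.
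The first, that $F$ cuts out lines (Lemma \ref{line}), now comes from the
Hurwitz formula. For the second, $\rho(Y)=1$ (Proposition \ref{rho}), we follow
the method of \cite{BCW} and \cite{T2} (Proposition 1), with the dimension
count of Ionescu \cite{I} and Wi\'sniewski \cite{W} in place of Ando's
theorem. The main new point replaces the two classifications: if $E$ has
degree $d$ on the ray of $\varphi$ and a general fiber of $\varphi_{|F}$ has
degree $q$, then $d$ divides $q$. Since $d\geq2$ and $q\leq2$, this determines
everything.

Section \ref{example} recalls the variety that occurs, and Section
\ref{proof} contains the whole proof. Section \ref{related}, which is not
needed for Theorem \ref{main}, shows that the smoothness of $F$ can be
dropped.

Besides elementary intersection theory, we use four standard facts.
\begin{itemize}
\item[(a)] The cone of curves of a Fano manifold is spanned by finitely many
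rational curves. Each extremal ray has a contraction, and a line bundle of
degree $0$ on the ray descends to the target. If the contraction is birational
and contracts a divisor, its exceptional locus is a prime divisor, negative on
the ray (\cite{KM} 2.5, 3.7, 3.39).
\item[(b)] A rational curve $m$ on a smooth projective 4-fold $Y$ belongs to
an irreducible family of distinct rational curves of dimension at least
$-K_{Y}\cdot m+1$ (\cite{Ko} II.1.2, II.1.14).
\item[(c)] A smooth del Pezzo surface $S$ has $K_{S}^{2}=10-\rho(S)\leq 9$.
\item[(d)] If $D$ is an ample divisor on a smooth projective 4-fold $Y$ and
$-K_{Y}\equiv5D$, then $(Y,\OO_{Y}(D))\simeq(\PP^{4},\OO(1))$ (\cite{KO}).
\end{itemize}

We work over $\C$, and $\equiv$ means numerical equivalence. We write $e$ for
a line in a fiber of the $\PP^{2}$-bundle $E\to C$. Thus $E\cdot e=-1$ and
$K_{X}=\pi^{*}K_{Y}+2E$.

\section{An example}\label{example}

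The following example is taken from \cite{T2}. Let $C\subset\PP^{4}$ be a
smooth complete intersection of type $(1,2,2)$. On its blow-up $X$, let $L$ be
the pull-back of a hyperplane, $F\sim L-E$ the strict transform of the
hyperplane through $C$, and $f$ the strict transform of a secant line. Since
quadrics cut out $C$, the system $|2L-E|$ is free, and it has degree $0$ on
$f$. So $L$ and $2L-E$ span the nef cone, and $-K_{X}=L+2(2L-E)$ is ample. We
have
$$
-K_{X}\cdot f=1,\qquad F\cdot f=-1,\qquad E\cdot f=2.
$$
The contraction of the ray of $f$ is therefore an isomorphism outside $F$. On
$F$ it is given by the pencil of quadric surfaces through $C$, so it is of
$(3,1)$-type. Our proof will recover these three numbers from the hypotheses.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $f$ be the numerical class on the ray of $\varphi$ normalized by
$\{D\cdot f\mid D\in\Pic X\}=\Z$. Then
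$$
k:=-K_{X}\cdot f,\qquad r:=-F\cdot f,\qquad d:=E\cdot f
$$
are positive integers. In particular $E\neq F$, and no curve is contracted by
both $\pi$ and $\varphi$.

Let $F\to B$ be the Stein factorization of $\varphi_{|F}$. The curve $B$ is
smooth, and a general fiber $S$ is a smooth irreducible surface. By (a), for
every divisor $D$ on $X$,
\begin{equation}\label{descent}
D\cdot f=0\quad\Longrightarrow\quad D_{|F}\equiv NS\ \text{ for some }N\in\Z.
\end{equation}
Choose a divisor $A$ with $A\cdot f=1$. Then $D_{|S}\equiv(D\cdot f)A_{|S}$
for every $D$. Taking $D=-K_{X}$ shows that $A_{|S}$ is ample, so
$q:=A^{2}\cdot S$ is a positive integer. By adjunction
$-K_{S}\equiv(k+r)A_{|S}$, and (c) gives
\begin{equation}\label{nine}
(k+r)^{2}q\leq 9.
\end{equation}

The curve $\Gamma:=E_{|S}$ is ample on $S$, hence non-empty. Its components are
contracted by $\varphi$, so each of them maps onto $C$. Thus $C$ lies in the
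prime divisor $F':=\pi(F)$, and $\pi_{*}f$ is a positive multiple of the class
of $C$.

\begin{lem}\label{line}
The divisor $F$ has degree one on $e$. Equivalently, $\pi^{*}F'=F+E$.
\end{lem}

\begin{proof}
Put $a:=F\cdot e$. A general fiber of $E\to C$ meets $F$ and is not contained
in it, so $a\geq1$.

{\it Step 1.} If $E$ and $F$ were tangent along a component $M$ of $E\cap F$,
their normal bundles $\OO(E)$ and $\OO(F)$ would be isomorphic on $M$. But the
surface $M$ contains a curve contracted by $\varphi$, on which $E$ is positive
and $F$ is negative. Hence the divisor $E_{|F}$ is reduced, and so is its
general fiber $\Gamma$ over $B$. Adjunction and the Hurwitz formula for the
normalization $\tilde\Gamma\to C$ give
$$
(K_{E}+F_{|E})\cdot\Gamma=\deg\omega_{\Gamma}
\geq\deg\omega_{\tilde\Gamma}\geq(\pi_{|E})^{*}K_{C}\cdot\Gamma,
$$
that is,
\begin{equation}\label{hurwitz}
F\cdot\Gamma\geq-K_{E/C}\cdot\Gamma.
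\end{equation}

{\it Step 2.} Let $P$ be a fiber of $E\to C$ and put $\xi:=-\frac13K_{E/C}$.
As on any $\PP^{2}$-bundle over a curve, $\xi$ and $P$ span the numerical
classes of divisors, and $\xi\cdot e=1$, $\xi^{3}=0$, $\xi^{2}\cdot P=1$,
$P^{2}\equiv0$. Let $H$ be the pull-back of an ample $\Q$-divisor on $Z$,
scaled so that $H\cdot e=1$, and write
$$
H_{|E}\equiv\xi+xP,\qquad F_{|E}\equiv a(\xi+yP).
$$
Since $\varphi(F)$ is a curve, $0=H^{2}\cdot F\cdot E=a(2x+y)$. Therefore
$$
-K_{E/C}=3\xi\equiv 2H_{|E}+\tfrac1aF_{|E}.
$$
As $H\cdot\Gamma=0$, inequality (\ref{hurwitz}) reads
$F\cdot\Gamma\geq\frac1a\,F\cdot\Gamma$. Since $F\cdot\Gamma<0$, we get $a=1$.
\end{proof}

So $F$ meets a general fiber of $E\to C$ in a line. From now on $e$ is such a
line. The number $S\cdot e$, computed on $F$, is a positive integer, because
$\varphi$ does not contract $e$.

\begin{proof}[Proof of Theorem \ref{main}]
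Proposition \ref{rho} below gives $\rho(Y)=1$. Hence $F'$ is ample, and
$d-r=\pi^{*}F'\cdot f>0$. In particular $d\geq2$.

Let $L$ be the pull-back of the ample generator of $\Pic Y$ modulo numerical
equivalence, and put $l:=L\cdot f>0$. Since $L$ and $E$ generate $\Pic X$
modulo numerical equivalence, the normalization of $f$ says that
$\gcd(l,d)=1$. By (\ref{descent}),
\begin{equation}\label{key}
(dL-lE)_{|F}\equiv NS,\qquad N\in\Z.
\end{equation}
Intersect (\ref{key}) first with $e$ and then with $L^{2}$. Since $L\cdot e=0$
and $L^{2}\cdot E\equiv0$, we obtain
$$
l=N\,(S\cdot e),\qquad d\,(L^{3}\cdot F)=Nl^{2}q.
$$
So $d$ divides $l^{3}q$, and therefore $d$ divides $q$. But $d\geq2$, while
$q\leq2$ by (\ref{nine}). Hence $d=q=2$, and (\ref{nine}) then forces $k=r=1$.
Consequently
$$
-\pi^{*}K_{Y}\cdot f=k+2d=5,\qquad \pi^{*}F'\cdot f=d-r=1.
$$
Thus $-K_{Y}\equiv5F'$. By (d), $Y\simeq\PP^{4}$ and $F'$ is a hyperplane.

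Now $l=1$ and $F\sim L-E$. Since $S^{2}\equiv0$ on $F$, squaring (\ref{key})
gives
$$
0=(2L-E)^{2}\cdot(L-E)\cdot L=4L^{4}-L\cdot E^{3}=4-\deg C.
$$
Two general fibers of $F\to B$ are mapped birationally by $\pi$ onto distinct
irreducible surfaces $Q_{1},Q_{2}\subset F'\simeq\PP^{3}$. These have degree
$L^{2}\cdot S=2$ and contain $C$. The complete intersection $Q_{1}\cap Q_{2}$
has degree $4=\deg C$ and no embedded points, so it equals $C$.
\end{proof}

We now supply the statement on the Picard number. Its proof uses only the
material preceding the proof of Theorem \ref{main}.

\begin{prop}\label{rho}
The variety $Y$ has Picard number one.
\end{prop}

\begin{proof}
Let $D$ be a divisor on $Y$ with $D\cdot C=0$. Then $\pi^{*}D\cdot f=0$, so
$(\pi^{*}D)_{|F}\equiv NS$ by (\ref{descent}). Intersecting with $e$ gives
$N=0$. Thus
\begin{equation}\label{trivial}
D\cdot C=0\quad\Longrightarrow\quad D_{|F'}\equiv0.
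\end{equation}

For an irreducible curve $m\neq C$ in $Y$ with strict transform $\tilde m$, we
have $-K_{Y}\cdot m=-K_{X}\cdot\tilde m+2E\cdot\tilde m>0$, and moreover
\begin{equation}\label{three}
m\cap C\neq\varnothing\quad\Longrightarrow\quad -K_{Y}\cdot m\geq3.
\end{equation}
Also $-K_{Y}\cdot C>0$, because $-\pi^{*}K_{Y}\cdot f=k+2d$. The cone
$\NE(Y)=\pi_{*}\NE(X)$ is spanned by finitely many curves, so $Y$ is Fano by
Kleiman's criterion. Since $F'$ is positive on some curve, (a) provides an
extremal rational curve $m$ with $F'\cdot m>0$. Let $\mu:Y\to V$ be the
contraction of its ray. Every curve contracted by $\mu$ meets $F'$.

Suppose that $\mu$ does not contract $C$. By (\ref{trivial}), all curves in
$F'$ are numerically proportional to $C$, so $\mu$ is finite on $F'$. Hence the
fibers of $\mu$ have dimension at most one. Take a family of deformations of
$m$ as in (b), and let $G$ be the closure of the locus it sweeps out. Its
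members lie in fibers of $\mu$, so only finitely many pass through any given
point. Therefore
$$
4\geq\dim G\geq-K_{Y}\cdot m+2\geq3.
$$
In particular $-K_{Y}\cdot m\leq2$. Passing to limit cycles, every point of $G$
lies on an irreducible curve which is contracted by $\mu$ and has anticanonical
degree at most $2$. By (\ref{three}), $G$ is disjoint from $C$. So $G$ is a
prime divisor other than $F'$, and $G_{|F'}\equiv0$ by (\ref{trivial}). This
forces $G\cap F'=\varnothing$, which is absurd because $m\subset G$ meets $F'$.

So $\mu$ contracts $C$, and by (\ref{trivial}) it maps $F'$ to a point. The
fiber over this point is then the only one of positive dimension. If
$\dim V>0$, the map $\mu$ is birational with exceptional divisor $F'$, and (a)
gives $F'\cdot m<0$, a contradiction. Hence $V$ is a point and $\rho(Y)=1$.
\end{proof}

\section{Related results}\label{related}

At the end of Section 3 of \cite{T2}, Tsukioka asks whether the hypothesis that
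$F$ is smooth is necessary. Since we have not used the Mori--Mukai list, we can
remove it, at the cost of quoting Takagi's theorem. We use that theorem in the
form recalled in the introduction of \cite{T2}: for a $(3,1)$-type extremal
contraction of a smooth projective 4-fold, the exceptional divisor is normal,
and is a $\PP^{2}$-bundle or a quadric bundle over a smooth curve (\cite{Tk}).

\begin{theo}
Theorem \ref{main} holds without the assumption that $F$ is smooth.
\end{theo}

\begin{proof}
By Takagi's theorem, $B$ is smooth and the general fiber $S$, a Cartier divisor
on $F$, is a plane or a normal quadric. So (\ref{descent}) holds, and
$K_{S}^{2}\in\{8,9\}$ gives (\ref{nine}). The only other use of smoothness in
Section \ref{proof} was to show that $E\cap F$ is reduced.

Suppose that the divisor $F_{|E}$ on the smooth variety $E$ has a multiple
component $M$. Let $s$ be a section of $\OO_{X}(F)$ defining $F$. Its
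differential $ds$ is a section of $\Omega_{X}^{1}(F)_{|F}$ whose image in
$\Omega_{E}^{1}(F)_{|M}$ vanishes. By the conormal sequence of $E$, the
restriction $ds_{|M}$ is a section of $\OO_{M}(F-E)$. The surface $M$ is covered
by curves contracted by $\varphi$, and $F-E$ is negative on them. Hence
$ds_{|M}=0$, so $F$ is singular along a surface. This contradicts the normality
of $F$.
\end{proof}

\end{document}
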